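# Local Well-Posedness for the Non-Resistive Hall and Electron MHD Equations in a White Noise Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without resistivity, the Hall and electron magnetohydrodynamic equations are ill-posed in Sobolev spaces: arbitrarily small data may have no solution. We prove that a spatially uniform magnetic field which is white in time, of any positive intensity, makes both systems locally well-posed in $H^s$, $s>7/2$, for all data on $\mathbb R^3$ and $\mathbb T^3$. The noise conserves energy and has no smoothing effect. The proof rests on a modified energy whose Itô correction cancels the derivative lost in the Hall term. We also show that the lifespan tends to infinity in probability as the intensity grows.

**2020 Mathematics Subject Classification.** Primary 60H50; Secondary 60H15, 35Q35, 76W05.

**Key Words.** Hall-MHD, electron MHD, regularization by noise, white noise dispersion, modified energy.

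## 1. Introduction

Let $X$ be $\mathbb R^3$ or $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. Let $W=(W^1,W^2,W^3)$ be a standard Brownian motion on a filtered probability space satisfying the usual conditions. Repeated indices $j$ are summed. For $\sigma\ge0$ and $\nu,\mu\in[0,1]$, consider the Hall-MHD system

$$
\begin{cases}
du+(u\cdot\nabla u+\nabla\pi-J\times B-\nu\Delta u)\,dt=\sigma\,\partial_jB\circ dW^j,\\
dB+\big(\operatorname{curl}((J-u)\times B)-\mu\Delta B\big)\,dt=\sigma\,\partial_j(u-J)\circ dW^j,\\
\operatorname{div}u=\operatorname{div}B=0,\qquad J=\operatorname{curl}B,
\end{cases}\tag{1.1}
$$

and the electron MHD system

$$
dB+\big(\operatorname{curl}(J\times B)-\mu\Delta B\big)\,dt=-\sigma\,\partial_jJ\circ dW^j,\qquad \operatorname{div}B=0.\tag{1.2}
$$

Here $u$ is the velocity, $B$ the magnetic field, $\pi$ the pressure, $\nu$ the viscosity and $\mu$ the resistivity. The Stratonovich terms arise when $B$ is replaced by $B+\sigma\dot W$ in the nonlinear terms. They model a rapidly fluctuating uniform external field.

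The case of interest is $\mu=0$, and our question is the following: *Does an arbitrarily weak noise of this kind make the non-resistive equations well-posed for all Sobolev data?*

For $\sigma=0$, local well-posedness holds with resistivity [3], and with fractional resistivity $(-\Delta)^\alpha$, $\alpha>1/2$ [4]. Without resistivity it fails, as Jeong and Oh proved in [11, 12]. For every $s>7/2$ there are arbitrarily small data in $H^s(\mathbb R^3)$ with no solution in $L^\infty(0,\delta;H^s)$ for any $\delta>0$ [12, Theorem 1.1]. The same is true for electron MHD on $\mathbb T^3$ [11]. Their positive result [13] requires the initial field to be nowhere zero, asymptotically uniform and nontrapping.

Whether noise can take the place of resistivity was investigated by Hu, Peng and Yang [8]. They use an Itô noise that produces an effective damping, and prove well-posedness in Gevrey classes for a relaxed equation with a weaker nonlinearity. Their conclusion leaves the actual non-resistive electron MHD equation open. Their later paper [9] treats transport noise in the presence of fractional dissipation.

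The noise in (1.1) and (1.2) is a form of white noise dispersion. Such noise was studied for the Schrödinger equation in [6], and irregular modulation is known to improve the low regularity theory of KdV and related equations [5, 16]. Those works use fixed point arguments. A linear weakly hyperbolic equation made $C^\infty$ well-posed by noise is given in [2].

Two difficulties arise here. First, the Hall term is quasilinear and of second order, and the $H^s$ energy estimate loses one derivative. Second, the noise preserves every Sobolev norm, so it supplies no dissipation with which to absorb the loss.

We answer the question affirmatively by adding a small cubic term to the $H^s$ energy. In a low–high interaction with frequencies $\eta$ and $\xi$, the bad term has relative size $|\eta||\xi|$. The noise decorrelates this interaction at a rate comparable to $\sigma^2|\eta|^2|\xi|^2$. A correction of order $-1$ therefore has an Itô drift that cancels the bad term. Its commutator with the second order part of the equation has order zero, so the estimate closes.

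This construction combines the modified energy method [10] with the corrector, or Itô–Tanaka, technique [7, 15]. We also use the helical decomposition [17], applied to electron MHD in [13], and slowly growing frequency weights as in [14]. The large noise result follows the resonance analysis familiar from rotating fluids [1].

Section 2 states the results, Section 3 contains preliminary material, and Section 4 gives the energy estimate and the proofs.

## 2. Statement of the main results

Frequencies range over $\mathbb R^3$ or $\mathbb Z^3$, and $dk$ is Lebesgue or counting measure. We write
$$f=\int\hat f(k)e^{ik\cdot x}dk,\qquad (f,g)=\int\hat f\cdot\overline{\hat g}\,dk,\qquad \|f\|^2=(f,f),$$
where the dot product is bilinear. Put $\langle k\rangle=(1+|k|^2)^{1/2}$, $\Lambda=\langle D\rangle$ and $\|f\|_{H^s}=\|\Lambda^sf\|$.

To treat both systems at once, let $\kappa=1$ for (1.1), and let $\kappa=0$, $u=0$ for (1.2). Let $\mathbb H^s$ be the space of pairs $U=(u,B)$ of real divergence-free $H^s$ fields, with $u=0$ if $\kappa=0$. With $\mathbf P$ the Leray projection, set

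$$
N(U)=\Big(\kappa\mathbf P(B\cdot\nabla B-u\cdot\nabla u),\ \ \kappa(B\cdot\nabla u-u\cdot\nabla B)-B\cdot\nabla J+J\cdot\nabla B\Big),
$$
$$
\mathcal AU=(\kappa B,\ \kappa u-J),\qquad \mathcal DU=(\nu\Delta u,\ \mu\Delta B).
$$

Both systems then read
$$
dU=(N(U)+\mathcal DU)\,dt+\sigma\,\partial_j\mathcal AU\circ dW^j,\qquad U(0)=U_0.\tag{2.1}
$$
The operators $\partial_j\mathcal A$ are commuting skew-adjoint Fourier multipliers. Hence $S(w)=\exp(w\cdot\nabla\mathcal A)$, $w\in\mathbb R^3$, is a unitary group on every $\mathbb H^s$.

**Definition 2.1.** Given a continuous path $W$ with $W_0=0$, a function $U\in C([0,T];\mathbb H^s)$ is a solution if $V(t)=S(-\sigma W_t)U(t)$ satisfies, in $H^{s-4}$,
$$
V(t)=U_0+\int_0^tS(-\sigma W_{t'})\big(N(U)+\mathcal DU\big)(t')\,dt'.\tag{2.2}
$$

For adapted $U$ and Brownian $W$, Itô's formula shows that (2.2) is equivalent to (2.1).

**Theorem 2.1.** *Let $s>7/2$, $\sigma>0$, $\nu,\mu\in[0,1]$ and $U_0\in\mathbb H^s$. There are a stopping time $\tau>0$ and an adapted solution $U\in C([0,\tau);\mathbb H^s)$ of (2.1) such that, almost surely, every solution with the same datum and path is a restriction of $U$. Moreover:*

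*(i) Almost surely, if $\tau<\infty$ then $\limsup_{t\uparrow\tau}\|U(t)\|_{H^s}=\infty$. One has*
$$\mathbb P(\tau\le t)\le e^{-c/t}\qquad(0<t\le c),$$
*where $c>0$ depends only on $s$, an upper bound for $\|U_0\|_{H^s}$ and a positive lower bound for $\sigma$.*

*(ii) If $U_0\in\mathbb H^r$ with $r>s$, then $U\in C([0,\tau);\mathbb H^r)$ almost surely.*

*(iii) Let $(U_0^n,\nu_n,\mu_n)\to(U_0,\nu,\mu)$ in $\mathbb H^s\times[0,1]^2$, and let $U^n$ be the corresponding solutions. Then, for all $T,\delta>0$,*
$$
\mathbb P\Big(\tau>T,\ \sup_{t\le T}\|U^n(t)-U(t)\|_{H^s}>\delta\Big)\to0.\tag{2.3}
$$
*The supremum is taken to be infinite if $U^n$ is not defined on $[0,T]$.*

For $R>0$, put
$$\theta_R=\inf\{t<\tau:\|U(t)\|_{H^s}\ge R\},\qquad\inf\emptyset=\infty.$$

**Theorem 2.2.** *Let $s>7/2$, $U_0\in\mathbb H^s$, $R>\|U_0\|_{H^s}$ and $T>0$. Then*
$$\lim_{\sigma\to\infty}\ \sup_{\nu,\mu\in[0,1]}\mathbb P(\theta_R\le T)=0.$$
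*In particular, $\tau\to\infty$ in probability as $\sigma\to\infty$, also when $\nu=\mu=0$.*

**Remark 2.1.** The range $s>7/2$ is that of the nonexistence theorem in [12]. Thus the data constructed there have unique solutions for every $\sigma>0$. Magnetic nulls and trapped rays are allowed. Part (iii) includes the vanishing resistivity limit.

**Remark 2.2.** If $\nu=\mu=0$, then $\|U(t)\|=\|U_0\|$, because $(N(U),U)=0$ and $S$ is unitary. The noise therefore does not act as a hidden damping.

**Remark 2.3.** For (1.2) on $\mathbb T^3$, the Brownian motion $W^3$ alone would not suffice. By Lemma 3.1 below and translation invariance, a solution with $x_3$-independent datum would stay independent of $x_3$, and so would solve the deterministic equation. The nonexistence examples of [11] have this form.

**Remark 2.4.** We make no claim of global existence for fixed $\sigma$.

## 3. Some preliminaries

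Fix $s>7/2$. By the Cauchy–Schwarz inequality,
$$
\int\langle k\rangle^2|\hat f|\,dk+\int_{k\ne0}|k|^{-1}|\hat f|\,dk\le C\|f\|_{H^s}.\tag{3.1}
$$
We shall also use (2.2) with $\mathcal D$ replaced by $\mathcal D_\varepsilon=\mathcal D-\varepsilon\Delta^2$, where $\varepsilon\in[0,1]$.

We begin with stability in $L^2$. The cancellation behind it is known; see [11].

**Lemma 3.1.** *Let $U,U'$ be solutions on $[0,T]$ with the same $\sigma$ and path, and with parameters $(\varepsilon,\nu,\mu)$ and $(\varepsilon',\nu',\mu')$. If both are bounded by $R$ in $\mathbb H^s$, then*
$$
\sup_{t\le T}\|U-U'\|^2\le C_{R,T}\big(\|U_0-U_0'\|^2+|\varepsilon-\varepsilon'|+|\nu-\nu'|+|\mu-\mu'|\big).
$$

*Proof.* Since $S$ is unitary, the path does not appear in the derivative of $\|U-U'\|^2=\|V-V'\|^2$. Put $b=B-B'$. The Hall terms contribute twice
$$
-(\operatorname{curl}b\times B+J'\times b,\operatorname{curl}b)=-(J',b\times\operatorname{curl}b)=-(b\cdot\nabla J',b),
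$$
where we used $b\times\operatorname{curl}b=\frac12\nabla|b|^2-b\cdot\nabla b$. This is at most $CR\|b\|^2$. After integration by parts, the other quadratic terms contribute at most $C\|\nabla U'\|_{L^\infty}\|U-U'\|^2$. The dissipative terms contribute at most $CR^2$ times the sum of the parameter differences. Gronwall's inequality completes the proof. ∎

For each path we can therefore define $\tau\in[0,\infty]$ as the supremum of the times of existence, and a unique maximal solution on $[0,\tau)$.

These objects are measurable. Indeed, the pairs $(W,U)$ satisfying (2.2) form a closed subset of $C([0,t];\mathbb R^3)\times C([0,t];\mathbb H^s)$, on which the first projection is injective. By the Lusin–Souslin theorem, the image is Borel and $U$ is a Borel function of $W|_{[0,t]}$. Hence $\tau$ is a stopping time and $U$ is adapted.

We call the maximal solution *proper* if $\tau>0$ and $\|U(t)\|_{H^s}$ is unbounded on $[0,\tau)$ whenever $\tau<\infty$.

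**Lemma 3.2.** *If $\varepsilon>0$ and $U_0\in\bigcap_r\mathbb H^r$, then for every path the maximal solution is proper and belongs to $C([0,\tau);\mathbb H^r)$ for all $r$.*

*Proof.* The semigroup $e^{-\varepsilon t\Delta^2}$ commutes with $S$ and maps $H^{r-2}$ to $H^r$ with norm at most $C(1+(\varepsilon t)^{-1/2})$. For $r\ge s$, the map $N+\mathcal D:\mathbb H^r\to\mathbb H^{r-2}$ is Lipschitz on bounded sets, and
$$\|N(U)\|_{H^{r-2}}\le C_r\|U\|_{H^s}\|U\|_{H^r}.$$
Contraction in the Duhamel formula gives a solution for a time depending only on $\varepsilon$, $r$ and $\|U_0\|_{H^r}$. By the displayed estimate and the singular Gronwall inequality, the $H^r$ norm stays bounded on bounded intervals as long as the $H^s$ norm does. ∎

Next we introduce frequency weights. A radial function $m\in C^2(\mathbb R^3)$ is *admissible with constant $A$* if $m(k)/\langle k\rangle^s$ is at least $1$ and nondecreasing in $|k|$, and
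$$|\nabla^im(k)|\le A\langle k\rangle^{-i}m(k),\qquad i=1,2.$$
Such a weight has polynomial growth, and $m(k)\le C_cm(l)$ whenever $\langle k\rangle\le c\langle l\rangle$. We put $\|f\|_m=\|m(D)f\|$ and $M=m^2$.

**Lemma 3.3.** *(i) If $m$ is admissible and $\eta=k-l$, then*
$$
|m(k)-m(l)|\,|l|+\frac{m(k)}{\langle k\rangle}\langle\eta\rangle\langle l\rangle\le C\big(\langle\eta\rangle m(l)+\langle l\rangle m(\eta)\big).\tag{3.2}
$$

*(ii) If $r\ge s$ and $\mathcal K\subset\mathbb H^r$ is compact, there is an admissible weight $m=\langle k\rangle^r\rho(|k|)$ with $\rho\uparrow\infty$ and $\sup_{U\in\mathcal K}\|U\|_m<\infty$.*

*Proof.* (i) For the first term, use the mean value theorem when $|\eta|\le|l|/2$, and use $m(k)+m(l)\le Cm(\eta)$ otherwise. The second term is symmetric in $\eta$ and $l$. If $|\eta|\le|l|$, then $m(k)/\langle k\rangle\le Cm(l)/\langle l\rangle$, which gives the bound.

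(ii) Fix a smooth nonincreasing function $\psi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Choose $n_1\geq1$ and $n_{i+1}\ge4n_i$ so that $\|1_{|D|\ge n_i}U\|_{H^r}\le2^{-i}$ on $\mathcal K$. Take $\rho(y)=1+\sum_i\big(1-\psi(y/2n_i)\big)$. ∎

From now on, two frequencies $k,l$ are also described by
$$\eta=k-l,\qquad \xi=\tfrac12(k+l).$$
With $\psi$ as above, put
$$
\chi(\eta,\xi)=\psi(8|\eta|/|\xi|)\,\big(1-\psi(|\xi|/2)\big).
$$
On $\operatorname{supp}\chi$ we have $|\xi|\ge1$ and $|\eta|\le|\xi|/8$, so $m(k)$, $m(l)$ and $m(\xi)$ are comparable. Where $\chi\ne1$, we have $\langle k\rangle+\langle l\rangle\le C\langle\eta\rangle$.

For a $\mathbb C^3$-valued symbol $g(\eta,\xi)$ supported in $\operatorname{supp}\chi$, and a real vector field $b$, define
$$
\widehat{\operatorname{Op}(g;b)f}(k)=\int\big(g(\eta,\xi)\cdot\hat b(\eta)\big)\hat f(l)\,dl,\qquad \mathcal T_g(b;f)=(\operatorname{Op}(g;b)f,f).
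$$
The operator is symmetric if $g(-\eta,\xi)=\overline{g(\eta,\xi)}$, and skew-symmetric if $g(-\eta,\xi)=-\overline{g(\eta,\xi)}$. By Young's inequality, the bound $|g|\le\varphi(\eta)M(\xi)|\xi|^{-r}$ with $r\in\{0,1\}$ implies
$$
|(\operatorname{Op}(g;b)f,f')|\le C\|\varphi\hat b\|_{L^1}\|\Lambda^{-r}f\|_m\|f'\|_m.\tag{3.3}
$$

Finally, for $a\in\{1,-1\}$ and $k\ne0$, define the helical projections
$$
\Pi_a(k)h=\frac12\Big(h-\frac{k(k\cdot h)}{|k|^2}+ia\frac{k}{|k|}\times h\Big).
$$
Set $\Pi_1(0)=I$ and $\Pi_{-1}(0)=0$. The fields $B_a=\Pi_a(D)B$ are real, their sum is $B$, and $\operatorname{curl}B_a=a|D|B_a$.

**Lemma 3.4.** *If $(\eta,\xi)\in\operatorname{supp}\chi$, $h\in\operatorname{Ran}\Pi_a(l)$ and $h'\in\operatorname{Ran}\Pi_{a'}(k)$, then*
$$
\Big|\overline{h'}\times h-ia\,\delta_{aa'}\,(h\cdot\overline{h'})\frac{\xi}{|\xi|}\Big|\le C\frac{|\eta|}{|\xi|}|h||h'|.
$$

*Proof.* The projections at $k$ and $l$ differ from those at $\xi$ by $O(|\eta|/|\xi|)$, so it suffices to treat $\eta=0$. Then $h$ and $h'$ are orthogonal to $\xi$, and $\overline{h'}\times h$ is parallel to $\xi$. Its component along $\xi/|\xi|$ is
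$$\overline{h'}\cdot(h\times\xi/|\xi|)=ia\,h\cdot\overline{h'},$$
which vanishes if $a\ne a'$. ∎

## 4. Proof of the main results

The following estimate is uniform in all the dissipation parameters.

**Theorem 4.1.** *Let $\sigma\ge\sigma_0>0$ and $R>0$, and let $m$ be admissible with constant $A$. There is $K=K(s,A,R,\sigma_0)$ such that the solutions of Lemma 3.2 satisfy, for all $T>0$,*
$$
\mathbb E\sup_{t\le T\wedge\theta_R}\|U(t)\|_m^2\le Ke^{KT}\|U_0\|_m^2.\tag{4.1}
$$
*There is also $c=c(s,R,\sigma_0)>0$ such that, if $\|U_0\|_{H^s}\le R/3$,*
$$
\mathbb P(\theta_R\le t)\le e^{-c/t}\qquad(0<t\le c).\tag{4.2}
$$

*Proof.* We may assume $\|U_0\|_{H^s}<R$, and we work on $[0,\theta_R]$. The constants $C$, and those in $O(\cdot)$, depend only on $s$ and $A$. The constants $K$ may also depend on $R$ and $\sigma_0$.

Define
$$
\omega(k)=\tfrac12\Big(|k|+\sqrt{|k|^2+4\kappa^2}\Big),\qquad v_a=L_aU=\Pi_a\big(B-a\kappa\,\omega(D)^{-1}u\big),
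$$
where the term in $u$ is omitted if $\kappa=0$. Since $\omega^2=|k|\omega+\kappa^2$, we have
$$
L_a\mathcal A=-a\,\omega(D)L_a,\qquad |\hat v_a(k)-\hat B_a(k)|\le\min(1,|k|^{-1})\,|\hat u(k)|.\tag{4.3}
$$
We also put
$$
q(\eta,\xi)=i\chi(\eta,\xi)|\xi|\xi,\qquad \gamma(\eta,\xi)=(M(k)-M(l))\,q(\eta,\xi).
$$
The operator $Q=\operatorname{Op}(q;B)$ is skew-symmetric, $\operatorname{Op}(\gamma;B)$ is symmetric, and $|\gamma|\le CM(\xi)|\eta||\xi|$.

The argument has five steps.

**Step 1.** We isolate the term that loses a derivative, by showing that
$$
2(N(U),MU)=-\sum_aa\,\mathcal T_\gamma(B;v_a)+O(R\|U\|_m^2).\tag{4.4}
$$

For real fields $f,f_1,f_2$ with $\operatorname{div}f=0$,
$$
(f\cdot\nabla f_1,Mf_2)+(f\cdot\nabla f_2,Mf_1)=([m,f\cdot\nabla]f_1,mf_2)+([m,f\cdot\nabla]f_2,mf_1).
$$
By (3.1) and (3.2), the terms of $N$ carrying the factor $\kappa$ therefore contribute $O(R\|U\|_m^2)$.

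The Hall term contributes $-2(J\times B,MJ)$. For $k_1+k_2+k_3=0$ and signs $a_1,a_2,a_3$, write
$$h_i=\hat B_{a_i}(k_i),\qquad c_i=a_i|k_i|,\qquad M_i=M(k_i).$$
Antisymmetrizing in the three indices gives
$$
-2(J\times B,MJ)=-2\sum_{a_1,a_2,a_3}\int M_1c_1c_2\det(h_1,h_2,h_3)=-\frac13\sum_{a_1,a_2,a_3}\int\Theta\det(h_1,h_2,h_3),
$$
where the integrals are over $k_1+k_2+k_3=0$, and
$$
\Theta=c_1c_2(M_1-M_2)-c_3(M_1c_1-M_2c_2)+M_3c_3(c_1-c_2).\tag{4.5}
$$
The integrand $\Theta\det(h_1,h_2,h_3)$ is symmetric in the three indices.

Put $k=-k_1$ and $l=k_2$, so that $\eta=k_3$. Let $\chi_3=\chi(\eta,\xi)$, and define $\chi_1,\chi_2$ by cyclic permutation. These three cutoffs have disjoint supports. Where their sum is not $1$, all the $\langle k_i\rangle$ are comparable, and hence
$$|\Theta|\le Cm(k_1)m(k_2)\langle k_3\rangle^2.$$
By (3.1) and Young's inequality, a coefficient with this bound contributes $O(R\|B\|_m^2)$; we call it harmless. It remains to consider
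$$-\sum_{a_1,a_2,a_3}\int\chi_3\,\Theta\det(h_1,h_2,h_3).$$

The last term in (4.5) is harmless, since $M(\eta)/\langle\eta\rangle\le M(\xi)/\langle\xi\rangle$.

If $a_1\ne a_2$, the first two terms are $O(M(\xi)|\eta||\xi|)$. Lemma 3.4 gives an additional factor $|\eta|/|\xi|$ in the determinant, so they are harmless.

If $a_1=a_2=a$, the second term is $O(M(\xi)|\eta|^2)$, which is harmless. In the first term we may replace $|k||l|$ by $|\xi|^2$. By Lemma 3.4 we may also replace the determinant by
$$ia\,\big(\hat B_a(l)\cdot\overline{\hat B_a(k)}\big)\,\frac{\xi\cdot h_3}{|\xi|}.$$
Both errors are harmless. Summing over $a_3$ yields $-\sum_aa\mathcal T_\gamma(B;B_a)$. By (4.3), replacing $B_a$ with $v_a$ costs $O(R\|U\|_m^2)$. This proves (4.4).

**Step 2.** We identify the principal part of the equation for $v_a$:
$$
L_aN(U)=-aQv_a+r_a,\qquad \|\Lambda^{-1}r_a\|_m\le CR\|U\|_m.\tag{4.6}
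$$
By (3.1) and (3.2), it suffices to prove
$$
|\hat r_a(k)|\le C\int\langle\eta\rangle|\hat U(\eta)|\,\langle l\rangle|\hat U(l)|\,dl.\tag{4.7}
$$
Every term of $L_aN(U)$ except $-\Pi_a(B\cdot\nabla J)$ satisfies this bound directly. Since $\eta\cdot\hat B(\eta)=0$, the remaining term has Fourier transform
$$
-\int i\big(\xi\cdot\hat B(\eta)\big)\,\Pi_a(k)\hat J(l)\,dl.
$$
Its part with the factor $1-\chi$ satisfies (4.7), because $\langle k\rangle+\langle l\rangle\le C\langle\eta\rangle$ there. On $\operatorname{supp}\chi$, (4.3) gives
$$
\Pi_a(k)\hat J(l)=a|l|\hat B_a(l)+O(|\eta||\hat B(l)|)=a|\xi|\hat v_a(l)+O(\langle\eta\rangle|\hat U(l)|).
$$
The main term is $-aQv_a$, and the error satisfies (4.7). This proves (4.6).

**Step 3.** We construct the modified energy. Put
$$p(k)=\omega(k)k,\qquad \Phi(\eta,\xi)=p(k)-p(l)\in\mathbb R^3.$$
For $|k|\ge\frac12$, the matrix $Dp(k)$ is symmetric, $|k|I\le Dp(k)\le C|k|I$, and $|D^2p(k)|\le C$. Integrating along the segment from $l$ to $k$, we obtain on $\operatorname{supp}\chi$
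$$
C^{-1}|\eta||\xi|\le|\Phi|\le C|\eta||\xi|,\qquad|\nabla_\xi\Phi|\le C|\eta|.\tag{4.8}
$$
For a parameter $\lambda\ge1$, define
$$
g=\frac{2}{\sigma^2}\,\frac{\gamma}{\lambda^2+|\Phi|^2},\qquad G=\operatorname{Op}(g;B).
$$
The operator $G$ is symmetric, and $g(0,\xi)=0$. Using (4.8) and the bounds $|\gamma|+|\xi||\nabla_\xi\gamma|\le CM(\xi)|\eta||\xi|$, we find
$$
|g|+|\xi||\nabla_\xi g|\le\frac{C}{\sigma^2}\,\frac{M(\xi)}{\lambda+|\eta||\xi|}.\tag{4.9}
$$
On $\operatorname{supp}\chi$, the denominator is at least each of $\lambda$, $|\eta||\xi|$ and $\langle\eta\rangle^2$.

Set
$$
E=\|U\|_m^2-\sum_aa\,\mathcal T_g(B;v_a).
$$
By (3.3), the sum is at most $C\sigma_0^{-2}\lambda^{-1}R\|U\|_m^2$ in absolute value. Fix $\lambda=\lambda(s,A,R,\sigma_0)$ so large that
$$
\tfrac12\|U\|_m^2\le E\le\tfrac32\|U\|_m^2.\tag{4.10}
$$
From (3.1), (3.3) and (4.9) we also obtain
$$
|(Gf,f')|\le K\|\Lambda^{-1}f\|_m\|f'\|_m.\tag{4.11}
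$$

We next claim that
$$
|2\operatorname{Re}(GQf,f)|=|([G,Q]f,f)|\le K\|f\|_m^2.\tag{4.12}
$$
Write $\tilde g(\eta,\xi)=g(\eta,\xi)\cdot\hat B(\eta)$ and $\tilde q(\zeta,\xi)=q(\zeta,\xi)\cdot\hat B(\zeta)$. For this calculation only, let $\eta+\zeta=k-l$. The Fourier kernel of $[G,Q]$ at $(k,l)$ is
$$
\int\Big[\tilde g(\eta,\xi+\tfrac\zeta2)\,\tilde q(\zeta,\xi-\tfrac\eta2)-\tilde g(\eta,\xi-\tfrac\zeta2)\,\tilde q(\zeta,\xi+\tfrac\eta2)\Big]d\zeta.
$$
If either product is nonzero, then $\eta\ne0$, $|\eta|,|\zeta|\le|\xi|/7$ and $|\xi|\ge\frac12$. Apply the mean value theorem, using (4.9) and $|q|+|\xi||\nabla_\xi q|\le C|\xi|^2$. The bracket is then bounded by
$$
C\sigma^{-2}m(k)m(l)\Big(1+\frac{|\zeta|}{|\eta|}\Big)|\hat B(\eta)||\hat B(\zeta)|.
$$
Young's inequality and (3.1) now give (4.12).

**Step 4.** We apply Itô's formula to $E$. This is legitimate because, by Lemma 3.2, $U$ is a continuous local semimartingale in every $\mathbb H^r$.

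The noise does not change $\|U\|_m$. Hence, by (4.4),
$$
\frac{d}{dt}\|U\|_m^2\le-\sum_aa\mathcal T_\gamma(B;v_a)+K\|U\|_m^2-2\mu\|\nabla B\|_m^2-2\varepsilon\|\Delta U\|_m^2.\tag{4.13}
$$

Put $f_a=L_a(N(U)+\mathcal D_\varepsilon U)$. By (4.3),
$$
d\hat v_a(k)=\hat f_a(k)\,dt-ia\sigma\,p_j(k)\,\hat v_a(k)\circ dW^j.
$$
The noise therefore rotates $\hat v_a(l)\cdot\overline{\hat v_a(k)}$ by the phase $a\sigma\Phi\cdot W$.

Write the Itô form of the equation for $B$ as $dB=F\,dt+\sigma B^j\,dW^j$. Here $B^j$ and $F$ are the magnetic components of
$$\partial_j\mathcal AU\qquad\text{and}\qquad N(U)+\mathcal D_\varepsilon U+\tfrac{\sigma^2}2\Delta\mathcal A^2U,$$
respectively. By (3.1),
$$
\|\hat B^j\|_{L^1}\le CR,\qquad\|\langle\eta\rangle^{-2}\hat F\|_{L^1}\le C\big(R^2+(1+\sigma^2)R\big).\tag{4.14}
$$
Itô's product rule gives
$$
\begin{aligned}
d\mathcal T_g(B;v_a)={}&\Big[-\tfrac{\sigma^2}{2}\mathcal T_{|\Phi|^2g}(B;v_a)+\mathcal T_g(F;v_a)\\
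&\quad+a\sigma^2\mathcal T_{i\Phi_jg}(B^j;v_a)+2\operatorname{Re}(Gf_a,v_a)\Big]dt\\
&+\sigma\Big[a\mathcal T_{i\Phi_jg}(B;v_a)+\mathcal T_g(B^j;v_a)\Big]dW^j.
\end{aligned}\tag{4.15}
$$

We estimate these terms in order. By the definition of $g$,
$$
\tfrac{\sigma^2}2|\Phi|^2g=\gamma-\tfrac{\sigma^2}{2}\lambda^2g,\qquad \sigma^2\lambda^2|g|\le C\lambda M(\xi).
$$
The first drift term is therefore $-\mathcal T_\gamma(B;v_a)$, up to an error of at most $K\|U\|_m^2$. After multiplication by $-a$ and summation, it cancels the first term in (4.13).

By (4.8) and (4.9),
$$\sigma^2\big(\langle\eta\rangle^2+|\Phi|\big)|g|\le CM(\xi).$$
Together with (3.3) and (4.14), this bounds the second and third drift terms, and the coefficients of $dW^j$, by $K\|U\|_m^2$. These bounds are uniform for $\sigma\ge\sigma_0$.

For the last drift term, (4.6), (4.11) and (4.12) give
$$|2\operatorname{Re}(GL_aN(U),v_a)|\le K\|U\|_m^2.$$
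Because $L_a$ gains one derivative on $u$, (4.11) gives
$$
|(GL_a\mathcal DU,v_a)|\le K\big(\|U\|_m+\mu\|\nabla B\|_m\big)\|U\|_m.
$$
Finally, (4.9) and the comparability of $|k|$, $|l|$ and $|\xi|$ on $\operatorname{supp}\chi$ give
$$
\varepsilon|(G\Delta^2v_a,v_a)|\le K\varepsilon\|\Delta U\|_m\|\nabla U\|_m\le K\varepsilon\|\Delta U\|_m^{3/2}\|U\|_m^{1/2}.
$$
The last two bounds are absorbed by the negative terms in (4.13), at a cost of $K\|U\|_m^2$. Using (4.10), we conclude that
$$
dE=\alpha\,dt+\beta\cdot dW,\qquad\alpha\le KE,\qquad|\beta|\le KE.\tag{4.16}
$$

**Step 5.** For $\delta>0$, apply Itô's formula to $\log(E+\delta)$. By (4.16),
$$
E(t\wedge\theta_R)+\delta\le(E(0)+\delta)\exp(Kt+Y_t),
$$
where $Y$ is a continuous martingale with $Y_0=0$ and $\langle Y\rangle_t\le K^2t$. Doob's inequality gives $\mathbb E\sup_{t\le T}e^{Y_t}\le2e^{K^2T}$. Letting $\delta\to0$ and using (4.10), we obtain (4.1).

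For (4.2), take $m=\langle k\rangle^s$. Then $E(0)\le R^2/6$, while $E(\theta_R)\ge R^2/2$ on $\{\theta_R<\infty\}$. Since $\log3>1$, for small $\delta$ and $t$ the event $\{\theta_R\le t\}$ forces $\sup_{[0,t]}Y\ge1$. The exponential martingale inequality bounds its probability by $\exp(-1/(2K^2t))$. ∎

The next lemma yields both existence and continuous dependence.

**Lemma 4.1.** *Fix $\sigma>0$. Let $U_0^n\to U_0$ in $\mathbb H^s$ and $(\varepsilon_n,\nu_n,\mu_n)\to(0,\nu,\mu)$. Suppose that the corresponding maximal solutions $U^n$ are almost surely proper, and satisfy (4.1) for every admissible weight and all $R,T$, with constants independent of $n$. Then the maximal solution $U$ of (2.1) is almost surely proper, and (2.3) holds.*

*Proof.* By Lemma 3.3, choose $m=\langle k\rangle^s\rho(|k|)$ with $\rho\uparrow\infty$ and $\sup_n\|U_0^n\|_m<\infty$. For each $L>0$,
$$
\|f\|_{H^s}\le C_L\|f\|_{H^{s-4}}+\rho(L)^{-1}\|f\|_m.\tag{4.17}
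$$
The same inequality holds with $L^2$ in place of $H^{s-4}$. By (4.1), there are numbers $c_{R,T}>0$ such that
$$
Z_n=\sum_{R,T\in\mathbb N}c_{R,T}\sup_{t\le T\wedge\theta_R^n}\|U^n(t)\|_m^2
$$
satisfies $\sup_n\mathbb EZ_n<\infty$. By Fatou's lemma, $Z_n$ almost surely has a bounded subsequence.

Fix a path and any subsequence along which $Z_n$ is bounded. On $[0,T\wedge\theta_R^n]$, the functions $V^n$ are uniformly Lipschitz in $H^{s-4}$ and uniformly bounded in $\|\cdot\|_m$. By (4.17), the functions $\|U^n(t)\|_{H^s}=\|V^n(t)\|_{H^s}$ have a common modulus of continuity there. Thus there is $d=d(R,T)\in(0,1)$, independent of $n$, such that for $t_0\le T-1$,
$$
\sup_{t\le t_0}\|U^n(t)\|_{H^s}\le R-1\quad\Longrightarrow\quad\theta_R^n\ge t_0+d.\tag{4.18}
$$

Let $\tau^*$ be the supremum of the times $t$ for which
$$\limsup_n\sup_{[0,t]}\|U^n\|_{H^s}<\infty$$
along the subsequence. By (4.18), $\tau^*>0$. On each compact subinterval of $[0,\tau^*)$, the subsequence is Cauchy in $C_tL^2$ by Lemma 3.1, and hence in $C_t\mathbb H^s$ by (4.17). Its limit solves (2.2).

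Suppose that $\tau^*<\infty$ and that this limit is bounded by $R-2$ on $[0,\tau^*)$. Applying (4.18) with $t_0$ close to $\tau^*$ contradicts the definition of $\tau^*$. By uniqueness, the limit is therefore $U$, we have $\tau^*=\tau$, and $U$ is proper.

Now let $D_n$ be the indicator of the event in (2.3). The preceding argument shows that $D_n1_{\{Z_n\le L\}}\to0$ almost surely for every $L$. Since $\mathbb P(Z_n>L)\le C/L$ uniformly in $n$, we obtain $\mathbb ED_n\to0$. ∎

*Proof of Theorem 2.1.* Take $U_0^n=1_{|D|\le n}U_0$, $\varepsilon_n=1/n$ and $(\nu_n,\mu_n)=(\nu,\mu)$. Lemma 3.2 and Theorem 4.1 verify the hypotheses of Lemma 4.1. Hence $U$ is almost surely proper. Uniqueness and adaptedness were established in Section 3.

Pass to a subsequence converging almost surely in $C([0,T];\mathbb H^s)$ for every $T<\tau$. If $\|U_0\|_{H^s}<R$, then $\theta_{R+1}^n\ge T\wedge\theta_R$ for large $n$. Since $\|U_0^n\|_m\le\|U_0\|_m$, lower semicontinuity and Fatou's lemma show that $U$ satisfies (4.1) for every admissible weight. The constant again depends only on $s$, $A$, $R$ and $\sigma_0$.

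If $\tau\le t$, then $\theta_R^n\le t$ for all large $n$. Choosing $R>3\|U_0\|_{H^s}$ and applying (4.2) and Fatou's lemma proves (i).

For (ii), choose $m$ by Lemma 3.3 with $m/\langle k\rangle^r\to\infty$ and $\|U_0\|_m<\infty$. By (4.1), $\|U\|_m$ is almost surely bounded on compact subintervals of $[0,\tau)$. Together with continuity in $L^2$, this gives continuity in $\mathbb H^r$.

We have now shown that all maximal solutions with $\varepsilon=0$ are almost surely proper and satisfy (4.1). A second application of Lemma 4.1, with $\varepsilon_n=0$, proves (iii). ∎

*Proof of Theorem 2.2.* Let $\sigma\ge1$, and choose $m=\langle k\rangle^s\rho(|k|)$ with $\rho\uparrow\infty$ and $\|U_0\|_m<\infty$. Put
$$t_*=T\wedge\theta_R,\qquad P_n(k)=\langle k\rangle^{2s}1_{|k|\le n}.$$
The noise preserves $(P_nU,U)$, and the dissipation decreases it. Thus
$$
\|U(t_*)\|_{H^s}^2\le\|U_0\|_{H^s}^2+\rho(n)^{-2}\|U(t_*)\|_m^2+2\int_0^{t_*}(N(U),P_nU)\,dt.\tag{4.19}
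$$

For $k\ne0$, decompose $\hat U(k)$ into eigenvectors of $\mathcal A(k)$. An eigenvalue $z$ determines $|k|$: we have $|k|=|z-z^{-1}|$ if $\kappa=1$, and $|k|=|z|$ if $\kappa=0$. The corresponding component of $\hat U$ is $e^{i\sigma zk\cdot W}$ times that of $\hat V$. On the torus, leave the zero mode undecomposed; it has no phase.

Consider three components $h_1,h_2,h_3$ with frequencies $k_1+k_2+k_3=0$ and eigenvalues $z_1,z_2,z_3$. Let $\Gamma_i$ be the dot product of $h_i$ with the symmetric bilinear form of $N$ evaluated on the other two waves. Polarizing $(N(U),U)=0$ gives $\Gamma_1+\Gamma_2+\Gamma_3=0$. Moreover,
$$
(N(U),P_nU)=\frac13\sum_{z_1,z_2,z_3}\int_{k_1+k_2+k_3=0}\ \sum_{i=1}^3P_n(k_i)\Gamma_i.\tag{4.20}
$$
In terms of $V$, the integrand carries the factor $e^{i\sigma\Psi\cdot W}$, where $\Psi=\sum_iz_ik_i$.

We claim that the integrand vanishes when $\Psi=0$. There are three cases.

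- One frequency, say $k_3$, is zero. Then $\Gamma_3=0$ because $N$ is in divergence form. Also $P_n(k_1)=P_n(k_2)$ and $\Gamma_1+\Gamma_2=0$.
- The frequencies are nonzero and collinear. All amplitudes are then orthogonal to their common line. Every term of the form $f\cdot\nabla f'$ vanishes, so each $\Gamma_i$ is zero.
- The frequencies span a plane. Their only linear relations are multiples of $k_1+k_2+k_3=0$, so $z_1=z_2=z_3$. Hence the three values $P_n(k_i)$ agree, and the sum vanishes.

This proves the claim.

Next let $n'\ge4n$. A triad contributing to (4.20) with $\max_i|k_i|>n'$ has one frequency of size at most $n$ and two of size at least $n'/2$. By (3.1) and Young's inequality, these triads contribute at most $C_n/n'$ to (4.19). Here and below, constants may depend on $R$ and $T$, but not on $\sigma$, $\nu$ or $\mu$.

On the bounded set where all $|k_i|\le n'$, put
$$
\Xi_\sigma=\sum_{z_1,z_2,z_3:\ \Psi\ne0}\ \sup_{t\le T}\Big|\int_0^te^{i\sigma\Psi\cdot W_{t'}}dt'\Big|.
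$$
Integrate the remaining part of (4.20) by parts in time. On $[0,t_*]$, both $V$ and $\partial_tV$ are bounded in $L^2$. Young's inequality gives
$$
\|f_1(k_1)f_2(k_2)f_3(-k_1-k_2)\|_{L^{4/3}}\le\prod_{i=1}^3\|f_i\|_{L^2}.
$$
By Hölder's inequality, this part therefore contributes at most $C_{n,n'}\|\Xi_\sigma\|_{L^4}$.

For $\Psi\ne0$, Itô's formula reads
$$
\frac{\sigma^2|\Psi|^2}{2}\int_0^te^{i\sigma\Psi\cdot W}dt'=1-e^{i\sigma\Psi\cdot W_t}+i\sigma\int_0^te^{i\sigma\Psi\cdot W}\,\Psi\cdot dW.
$$
Doob's inequality shows that $\mathbb E\,\Xi_\sigma\to0$ for each triad as $\sigma\to\infty$. Since $\Xi_\sigma\le64T$, dominated convergence gives $\mathbb E\|\Xi_\sigma\|_{L^4}\to0$.

On $\{\theta_R\le T\}$, the left side of (4.19) equals $R^2$. Using (4.1) with $\sigma_0=1$, we obtain
$$
\big(R^2-\|U_0\|_{H^s}^2\big)\,\mathbb P(\theta_R\le T)\le\frac{Ke^{KT}\|U_0\|_m^2}{\rho(n)^2}+\frac{C_n}{n'}+C_{n,n'}\,\mathbb E\|\Xi_\sigma\|_{L^4}.
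$$
The right side is independent of $\nu$ and $\mu$. Let $\sigma\to\infty$, then $n'\to\infty$, and finally $n\to\infty$. Since $\{\tau\le T\}\subset\{\theta_R\le T\}$ up to a null set, the statement about $\tau$ follows as well. ∎
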